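\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\title[Invariant projections and separation of closed subgroups]
{Bounded invariant projections and the separation of closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a closed subgroup of a locally compact group $G$. We prove that
there is a bounded $A(G)$-module projection $VN(G)\to VN_H(G)$ if and only if
$H$ has a positive definite approximate indicator, if and only if
$L^\infty(G/H)$ has an $H$-invariant mean concentrated at the base point.
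Complete boundedness is not assumed. It follows that $A(G)$ is operator biflat
exactly when $G$ is QSIN, which proves a conjecture of Crann and Tanko. We also
remove the projection hypothesis from Tanko's approximability theorem: the
characteristic function $\chi_H$ is $A_{cb}(G)$-approximable if and only if
$1_H$ is $A_{cb}(H)$-approximable. Finally, we construct a subgroup for which
$\chi_H$ is $B(G)$-approximable although no approximate indicator exists,
settling a problem left open by Aristov, Runde and Spronk.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the implications among three conditions, each of which
says that a closed subgroup $H$ of a locally compact group $G$ can be separated
from its complement by multipliers of the Fourier algebra $A(G)$:
\begin{enumerate}
\item $H$ has a bounded approximate indicator.
\item $VN_H(G)$ is the range of an invariant projection on $VN(G)$.
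\item $\chi_H$ is a limit of functions in $B(G)$, or in $M_{cb}A(G)$, for the
weak$^*$ topology of the same algebra over the discrete group $G_d$.
\end{enumerate}
Condition (1) is due to Aristov, Runde and Spronk \cite{ARS}, and it implies the
other two. Condition (2) is known to hold when $H$ is amenable
\cite{Derighetti} and when $G$ has the $H$-separation property \cite{KanLau}.

The three conditions were compared by Tanko \cite{Tanko}, who left open whether
(2) alone implies (3). His Theorem 3.9 shows that $\chi_H$ is
$A_{cb}(G)$-approximable if $G_d$ has the approximation property, or if two
hypotheses hold together: some bounded map on $VN(G)$ sends each $\lambda(s)$ to
$\chi_H(s)\lambda(s)$, and $1_H$ is $A_{cb}(H)$-approximable. In Section
\ref{sec:approx} we show that the first of these hypotheses is superfluous and
that the second is necessary and sufficient. It holds whenever $H$ has the
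approximation property. We also exhibit a subgroup which satisfies the first
hypothesis but fails even the cb-multiplier form of (3).

Our main result, Theorem \ref{thm:main}, is that (2) implies (1), and hence (3),
for every $G$ and every $H$. The projection need only be bounded, and the
approximate indicator obtained is positive definite. Both conditions turn out to
be equivalent to the existence of an $H$-invariant mean on $L^\infty(G/H)$
concentrated at the base point. The closest earlier result is that of Crann and
Tanko \cite{CT}, who proved that (2) implies (1) when $H$ is the diagonal of a
product $G\times G$ and the projection is completely contractive. They
conjectured that such a projection exists only if $G$ is QSIN. Corollary
\ref{cor:biflat} proves this with no restriction on the norm.

It was asserted in \cite[Theorem 3.7]{ARS} that the $B(G)$ form of (3) implies
(1). The proof has a gap \cite{ARST}, and \cite{Tanko} records the assertion as
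open. We disprove it in Section \ref{sec:example}. Thus (1) and (2) are
equivalent, and both forms of (3) are strictly weaker.

The proof of the main theorem has three parts. Section \ref{sec:rowcol} obtains
row and column estimates from a map that is only bounded. Section
\ref{sec:cosets} transfers operators on $L^2(G/H)$ to $VN(G)$, so that the
projection can be applied to them. Section \ref{sec:main} extracts an invariant
mean by taking square roots of density operators, a device that goes back to
Connes \cite{Connes} and is also used in \cite{CT}.

\section{Preliminaries}

Throughout, $G$ is a locally compact group and $H$ is a closed subgroup. Both
carry left Haar measures, and no countability assumption is made. We follow the
notation of \cite{Tanko} for the Fourier and Fourier--Stieltjes algebras $A(G)$
and $B(G)$, the cb-multiplier algebra $M_{cb}A(G)$, the closure $A_{cb}(G)$ of
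$A(G)$ in it, and the group von Neumann algebra $VN(G)=A(G)^*$. The predual
$Q(G)$ of $M_{cb}A(G)$ is a completion of $L^1(G)$, and $G$ has the
\emph{approximation property} if $1_G$ is in the weak$^*$ closure of $A(G)$ in
$M_{cb}A(G)$ \cite{HK}. On bounded subsets of $B(G_d)$ and of $M_{cb}A(G_d)$,
the weak$^*$ topology is that of pointwise convergence.

The \emph{support} of $x\in VN(G)$ is the set of $s\in G$ such that $v(s)=0$
whenever $v\in A(G)$ and $v\cdot x=0$. We use the following facts from
\cite[Chapter 4]{Eymard}. The operators supported in a given closed set form a
weak$^*$ closed subspace, which is $\{0\}$ for the empty set and
$\mathbb C\lambda(s)$ for $\{s\}$. We have $\supp x^*=(\supp x)^{-1}$, and
$\supp(xy)\subset(\supp x)(\supp y)$ when the supports are compact. It is clear
from the definition that $A(G)$-module maps do not enlarge supports. The von
Neumann algebra $VN_H(G)$ generated by $\lambda(H)$ consists of the operators
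supported in $H$. The ideal $I(H)$ of functions in $A(G)$ vanishing on $H$ is
the closure of those with compact support disjoint from $H$ \cite{Herz}.

Write $X=G/H$ and let $o\in X$ be the coset $H$. Fix a continuous function
$q:G\to(0,\infty)$ satisfying $q(sh)=\Delta_H(h)\Delta_G(h)^{-1}q(s)$, and let
$\mu$ be the quasi-invariant measure on $X$ for which
\[
\int_X\int_H f(sh)\,dh\,d\mu(so)=\int_G fq\qquad(f\in\mathcal C_c(G))
\]
(see \cite[Section 2.6]{Folland}). With $r(g,so)=q(g^{-1}s)/q(s)$, the
quasi-regular representation on $L^2(X)$ is
$\pi(g)\xi(x)=r(g,x)^{1/2}\xi(g^{-1}x)$. We let $L^\infty(X)$ act on $L^2(X)$ by
multiplication and put $\alpha_g(T)=\pi(g)T\pi(g)^*$. Elements of $L^1(G)$ and
$L^1(X)$ are regarded as measures when they are translated or convolved. Taking
image measures gives a $G$-equivariant contraction $f\mapsto f^\flat$ from
$L^1(G)$ onto $L^1(X)$, which maps $\mathcal C_c(G)$ into $\mathcal C_c(X)$. Its
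adjoint identifies $L^\infty(X)$ with the right $H$-invariant elements of
$L^\infty(G)$.

\begin{defn}
Let $G$ be a locally compact group and $H$ a closed subgroup.
\begin{enumerate}
\item A bounded net $(m_i)_i$ in $M_{cb}A(G)$ is a \emph{bounded approximate
indicator} for $H$ if $\|um_i|_H-u\|_{A(H)}\to0$ for all $u\in A(H)$ and
$\|um_i\|_{A(G)}\to0$ for all $u\in I(H)$.
\item A projection of $VN(G)$ onto $VN_H(G)$ is \emph{invariant} if it is an
$A(G)$-module map. It is \emph{natural} if it maps $\lambda(s)$ to
$\chi_H(s)\lambda(s)$ for all $s\in G$.
\item A function on $G$ is \emph{$B(G)$-approximable} if it is in the weak$^*$
closure of $B(G)$ in $B(G_d)$. It is \emph{$M_{cb}A(G)$-approximable} or
\emph{$A_{cb}(G)$-approximable} if it is in the weak$^*$ closure of that algebra
in $M_{cb}A(G_d)$. The last of these closures is denoted $A_{cb}^d(G)$.
\item A mean $m$ on $L^\infty(X)$ is \emph{concentrated at $o$} if
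$m(\chi_V)=1$ for every open neighborhood $V$ of $o$.
\end{enumerate}
\end{defn}

We need two inequalities. The first is from \cite[Appendix]{Haa85}.

\begin{thm}[The little Grothendieck inequality]\label{thm:GT}
If $S$ is a bounded linear map from a $C^*$-algebra into a Hilbert space, then
there are states $\phi$ and $\phi'$ such that, for all $x$,
\[
\|Sx\|^2\le\|S\|^2\bigl(\phi(xx^*)+\phi'(x^*x)\bigr).
\]
\end{thm}

The second is the Powers--St{\o}rmer inequality. In the standard form of a von
Neumann algebra, each normal positive functional $\omega$ is represented by a
unique vector $\omega^{1/2}$ in the self-dual cone, and
\begin{equation}\label{eq:PS}
\|\omega_1^{1/2}-\omega_2^{1/2}\|^2\le\|\omega_1-\omega_2\|.
\end{equation}
Any group of automorphisms is implemented by a unitary representation preserving
the cone \cite{Haa75}. For positive trace class operators, \eqref{eq:PS} reads
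$\|S_1^{1/2}-S_2^{1/2}\|_2^2\le\|S_1-S_2\|_1$.

\section{Approximating the characteristic function of a subgroup}
\label{sec:approx}

Let $r_H:M_{cb}A(G_d)\to M_{cb}A(H_d)$ be restriction and let $e_H$ be extension
by zero. Both maps are contractive and weak$^*$ continuous
\cite[Lemma 3.6]{Tanko}, and $r_H(A(G))=A(H)$. In \cite{Tanko} the inclusion
below is derived from the existence of a suitable map on $VN(G)$. The
construction behind Herz's restriction theorem \cite{Herz} shows that it always
holds.

\begin{lem}\label{lem:extension}
For every closed subgroup $H$ of $G$, we have
$e_H(A_{cb}^d(H))\subset A_{cb}^d(G)$.
\end{lem}

\begin{proof}
Let $\rho_G$ and $\rho_H$ be the right regular representations. The functions
$v=\langle\rho_H(\cdot)\xi,\xi\rangle$ with $\xi\in\mathcal C_c(H)$ span a dense
subspace of $A(H)$, so it is enough to show that $e_H(v)\in A_{cb}^d(G)$ for
such $v$. Extend $\xi$ to $\tilde\xi\in\mathcal C_c(G)$, and choose nonnegative
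unit vectors $\psi_j\in\mathcal C_c(X)\subset L^2(X)$ whose supports shrink to
$o$. Set
\[
\xi_j(s)=\tilde\xi(s)\psi_j(so)q(s)^{1/2}\quad\text{and}\quad
u_j=\langle\rho_G(\cdot)\xi_j,\xi_j\rangle\in A(G).
\]
For $h\in H$,
\[
u_j(h)=\int_X\psi_j(so)^2\,\Delta_H(h)^{1/2}\int_H\tilde\xi(skh)
\overline{\tilde\xi(sk)}\,dk\,d\mu(so)\longrightarrow v(h),
\]
because the inner integral is a continuous function of $so$. In particular, the
norms $\|u_j\|_{A(G)}=u_j(e)$ are eventually bounded. The supports of the
$\xi_j$ eventually lie in any given neighborhood of the compact set
$H\cap\supp\tilde\xi$. Hence $u_j(g)=0$ eventually for each $g\notin H$, and
$u_j\to e_H(v)$ pointwise and therefore weak$^*$.
\end{proof}

\begin{thm}\label{thm:approx}
Let $G$ be a locally compact group and $H$ a closed subgroup. Then $\chi_H$ is
$A_{cb}(G)$-approximable if and only if $1_H$ is $A_{cb}(H)$-approximable. This
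is the case whenever $H$ or $H_d$ has the approximation property.
\end{thm}

\begin{proof}
Since $\chi_H=e_H(1_H)$ and $1_H=r_H(\chi_H)$, the equivalence follows from
Lemma \ref{lem:extension} and the weak$^*$ continuity of $r_H$. The assertion
about $H_d$ is \cite[Proposition 3.3]{Tanko}.

Suppose that $H$ has the approximation property, and fix a probability density
$f\in\mathcal C_c(H)$. The map $m\mapsto f*m$ is a contraction from
$M_{cb}A(H)$ into $M_{cb}A(H_d)$. Its adjoint takes each point mass to a
function in $L^1(H)\subset Q(H)$, and the point masses span a dense subspace of
$Q(H_d)$, so the map is weak$^*$ continuous. It preserves $A(H)$ and fixes
$1_H$, whence $1_H\in A_{cb}^d(H)$.
\end{proof}

For discrete $H$, the condition in the theorem is exactly the approximation
property. We do not know whether this remains true for nondiscrete $H$. The next
example shows that a natural projection alone does not give (3) in either form.

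\begin{example}
Let $G=SL(4,\mathbb R)$ and let $H=SL(3,\mathbb R)$ be its upper left corner. A
Borel cross section for $H\backslash G$ that is continuous at the base point
gives $L^2(G)=L^2(H)\otimes L^2(H\backslash G)$, with
$\lambda_G(h)=\lambda_H(h)\otimes1$. Slice by vector states whose supports
shrink to the base point and take a cluster point. The resulting completely
positive map $VN(G)\to B(L^2(H))$ takes $x\otimes 1$ to $x$ for $x\in VN(H)$,
and it annihilates $\lambda_G(s)$ for $s\notin H$. As $VN(H)$ is injective
\cite{Connes}, we obtain a completely positive natural projection onto
$VN_H(G)$.

We claim that $\chi_H$ is not $M_{cb}A(G)$-approximable. By \cite{HKL},
cb-multipliers are weakly almost periodic, and the invariant mean on
$M_{cb}A(H)$ is weak$^*$ continuous. This mean vanishes on the multipliers in
$\mathcal C_0(H)$. Let $\Gamma=SL(3,\mathbb Z)$. Induction from this lattice is
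a unital weak$^*$ continuous map $M_{cb}A(\Gamma)\to M_{cb}A(H)$, which is
contractive for the supremum norms and takes finitely supported functions into
$A(H)$ \cite{Haa16,HK}. Composing it with the mean gives $\ell\in Q(\Gamma)$
such that $\ell(1)=1$ and $\ell$ vanishes on $c_0(\Gamma)\cap M_{cb}A(\Gamma)$.
For a fixed $s\notin H$, the functional
\[
u\mapsto\ell(u|_\Gamma)-\ell\bigl(u(s\,\cdot)|_\Gamma\bigr)
\]
is weak$^*$ continuous on $M_{cb}A(G_d)$ and equals $1$ at $\chi_H$. It
annihilates $M_{cb}A(G)$, since every weakly almost periodic function on $G$ is
in $\mathbb C1+\mathcal C_0(G)$ \cite{Veech}.
\end{example}

\section{Row and column estimates for bounded maps}\label{sec:rowcol}

Completely bounded projections onto von Neumann algebras were studied in
\cite{CS,Pisier}. Bounded ones have been treated under structural hypotheses on
the range \cite{HP,Christensen,CW}, and we borrow from that work the idea of
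averaging over matrix subalgebras. We need estimates only in the trace
$2$-norm, and for these no hypothesis on the range is required.

\begin{lem}\label{lem:rowcol}
Let $\Gamma$ be a nonamenable discrete group and $\gamma\mapsto u_\gamma$ a
homomorphism into the unitary group of a unital $C^*$-algebra $\mathcal D$. Let
$\Phi:\mathcal D\to VN(\Gamma)$ be a bounded linear map with
$\Phi(u_\gamma)=\lambda(\gamma)$ for all $\gamma$, and set
\[
\mathcal N=\{x\in\mathcal D:\Phi(u_\gamma xu_{\gamma'})=0
\text{ for all }\gamma,\gamma'\in\Gamma\}.
\]
Then there are positive functionals $\omega_1,\omega_2$ on $\mathcal D$ such that
\[
\omega_1(xx^*)+\omega_2(y^*y)\ge\frac1{2\|\Phi\|^2}
\]
whenever $x,y\in\mathcal D$ and $u_\gamma-x-y\in\mathcal N$ for some
$\gamma\in\Gamma$.
\end{lem}

\begin{proof}
The finite von Neumann algebra $VN(\Gamma)$ is not injective, so it has a
nonzero central summand $M=zVN(\Gamma)$ of type II$_1$. Let $\|\cdot\|_2$ be the
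norm given by a faithful normal tracial state on $M$, and let
$\bar\Phi:\mathcal D^{**}\to M$ be the weak$^*$ continuous extension of
$z\Phi$. On the $C^*$-algebra $\mathcal A$ generated by the $u_\gamma$, the map
$\Phi$ is a $*$-homomorphism. Hence $\bar\Phi$ restricts to a normal
$*$-homomorphism of $\mathcal A^{**}$ onto $M$, and this has a $*$-homomorphic
right inverse $\iota:M\to\mathcal A^{**}$. By separate weak$^*$ continuity of
multiplication, $\bar\Phi(\mathcal A^{**}\mathcal N\mathcal A^{**})=0$.

Fix $n$ and a unital subalgebra $M_n\subset M$ with matrix units $e_{ij}$.
Integrating over the unitary group of $M_n$, define
\[
\Psi(x)=\iint v^*\,\bar\Phi\bigl(\iota(v)x\iota(w)\bigr)\,w^*\,dv\,dw
\qquad(x\in\mathcal D^{**}).
\]
Then $\|\Psi\|\le\|\Phi\|$, $\Psi(\mathcal N)=0$ and
$\Psi(u_\gamma)=z\lambda(\gamma)$. Moreover, $\Psi(\iota(a)x)=a\Psi(x)$ and
$\Psi(x\iota(a))=\Psi(x)a$ for $a\in M_n$.

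Since $e_{11}$ has trace $1/n$, the map $x\mapsto\sqrt n\,e_{11}\Psi(x)$ has
norm at most $\|\Phi\|$ as a map into $L^2(M)$. Theorem \ref{thm:GT} gives
states $\phi,\phi'$ on $\mathcal D^{**}$ with
\[
n\|e_{11}\Psi(x)\|_2^2\le\|\Phi\|^2\bigl(\phi(xx^*)+\phi'(x^*x)\bigr).
\]
Replace $x$ by $\iota(e_{1j})x$ and sum over $j$. The left side becomes
$n\|\Psi(x)\|_2^2$, and the terms involving $\phi'$ add up to
$\phi'(x^*\iota(z)x)\le\|x\|^2$. Dividing by $n$, we obtain
\[
\|\Psi(x)\|_2^2\le\|\Phi\|^2\Bigl(\omega_{1,n}(xx^*)+\frac{\|x\|^2}{n}\Bigr),
\quad\text{where}\quad
\omega_{1,n}=\frac1n\sum_{j=1}^n
\phi\bigl(\iota(e_{1j})\,\cdot\,\iota(e_{j1})\bigr)
\]
is a positive functional of norm at most one. The same argument, with the map
$y\mapsto\sqrt n\,\Psi(y)e_{11}$ and the elements $y\iota(e_{j1})$, gives a
positive functional $\omega_{2,n}$ of norm at most one such that
\[
\|\Psi(y)\|_2^2\le\|\Phi\|^2\Bigl(\omega_{2,n}(y^*y)+\frac{\|y\|^2}{n}\Bigr).
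\]
If $u_\gamma-x-y\in\mathcal N$, then
$1=\|\Psi(u_\gamma)\|_2^2\le2\|\Psi(x)\|_2^2+2\|\Psi(y)\|_2^2$. Thus any
weak$^*$ cluster point of the sequence of pairs
$(\omega_{1,n}|_{\mathcal D},\omega_{2,n}|_{\mathcal D})$ has the required
property.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $\alpha$ be an action of a group $\Gamma$ by automorphisms of a unital
$C^*$-algebra $\mathcal C$. Suppose that $\delta>0$ and that
$\omega_1,\omega_2$ are positive functionals on $\mathcal C$ with
\[
\omega_1(T)+\omega_2\bigl(1-\alpha_\gamma^{-1}(T)\bigr)\ge\delta
\qquad(\gamma\in\Gamma,\ 0\le T\le1).
\]
Then $\mathcal C$ has an invariant state that vanishes at every $T\ge0$
satisfying $\omega_2(\alpha_\gamma(T))=0$ for all $\gamma$.
\end{lem}

\begin{proof}
Put $\omega_\gamma=\omega_2\circ\alpha_\gamma^{-1}$. The hypothesis gives
\[
\|\omega_1-\omega_\gamma\|=\sup_{0\le T\le1}(\omega_1-\omega_\gamma)(1-2T)
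\le\omega_1(1)+\omega_2(1)-2\delta.
\]
In the standard form of $\mathcal C^{**}$, inequality \eqref{eq:PS} therefore
yields $\langle\omega_\gamma^{1/2},\omega_1^{1/2}\rangle\ge\delta$ for all
$\gamma$. The vectors $\omega_\gamma^{1/2}$ form an orbit of the unitary
representation implementing $\alpha$. The element $\zeta$ of least norm in their
closed convex hull is thus invariant and nonzero. An element $T$ as in the
statement annihilates each $\omega_\gamma^{1/2}$, and hence $\zeta$. The vector
state of $\zeta/\|\zeta\|$ is as required.
\end{proof}

The simplest use of these lemmas is the model for Section \ref{sec:main}. Let
$\Phi$ be a bounded projection of $B(\ell^2(\Gamma))$ onto $VN(\Gamma)$, and take
$x=T\lambda(\gamma)$ and $y=(1-T)\lambda(\gamma)$. If $\Gamma$ were nonamenable,
the lemmas would give a $\Gamma$-invariant state on $B(\ell^2(\Gamma))$, which is
absurd. So $\Gamma$ is amenable. For free groups this is due to Haagerup and
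Pisier \cite{HP}.

\section{Integration along cosets}\label{sec:cosets}

We now construct completely positive maps $B(L^2(X))\to VN(G)$ which are, in a
weak sense, asymptotically $H$-equivariant.

\begin{defn}
For $a\in\mathcal C_c(G)$, define functions on $X$ by
\[
\dot a(so)=\int_Ha(sh)\,dh\quad\text{and}\quad
\Lambda_a(so)=\int_Ha(sh)\lambda(sh)\,dh.
\]
Let $W_a:L^2(G)\to L^2(X;L^2(G))=L^2(X)\otimes L^2(G)$ be given by
$(W_a\eta)(x)=\Lambda_a(x)\eta$. For $a,b\in\mathcal C_c(G)$ and
$T\in B(L^2(X))$, put
\[
J_{a,b}(T)=W_a^*(T\otimes1)W_b\quad\text{and}\quad J_a=J_{a,a}.
\]
\end{defn}

The norm of $W_a$ is at most the $L^2(X)$ norm of
$so\mapsto\int_H|a(sh)|\,dh$. In particular, $\|W_a\|\le\|\dot a\|_2$ when
$a\ge0$. For $\psi\in\mathcal C_b(X)$, $g\in G$ and $h\in H$, we write
\begin{gather*}
(\psi a)(s)=\psi(so)a(s),\qquad(ga)(s)=r(g,so)^{1/2}a(g^{-1}s),\\
(ah)(s)=\Delta_H(h)^{-1}a(sh^{-1}).
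\end{gather*}
The coset integrals of these three functions are $\psi\dot a$, $\pi(g)\dot a$
and $\dot a$, respectively.

\begin{lem}\label{lem:basic}
The operator $J_{a,b}(T)$ belongs to $VN(G)$ and is supported in
$(\supp a)^{-1}\supp b$. For $\psi,\psi'\in\mathcal C_b(X)$, $g\in G$ and
$h,k\in H$,
\begin{gather*}
J_{a,b}(\psi T\psi')=J_{\bar\psi a,\psi'b}(T),\qquad
J_{ga,gb}(T)=J_{a,b}(\alpha_g^{-1}(T)),\\
J_{ah,bk}(T)=\lambda(h)^*J_{a,b}(T)\lambda(k).
\end{gather*}
\end{lem}

\begin{proof}
If $T=\langle\cdot,\xi'\rangle\xi$ with $\xi,\xi'\in\mathcal C_c(X)$, then
$J_{a,b}(T)=\lambda(q\bar\xi a)^*\lambda(q\bar\xi'b)$. The first assertion
follows because $J_{a,b}$ is normal. The formulas follow from
$W_{\psi a}=(\psi\otimes1)W_a$, $W_{ga}=(\pi(g)\otimes\lambda(g))W_a$ and
$W_{ah}=W_a\lambda(h)$, each of which is immediate from the definition of
$\Lambda_a$.
\end{proof}

Call $\ell\in VN(G)^*$ \emph{localized on $H$} if it annihilates every operator
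whose support is compact and disjoint from $H$. Call it \emph{$H$-continuous} if
$(h,k)\mapsto\ell(\lambda(h)\,\cdot\,\lambda(k))$ is norm continuous on
$H\times H$. Both properties pass from $\ell$ to these translates. The first
part of the next lemma is a version of a known fact about bilinear forms that
preserve zero products \cite{ABEV}.

\begin{lem}\label{lem:local}
Let $\ell$ be localized on $H$, let $a,b\in\mathcal C_c(G)$ be nonnegative, and
let $T\in B(L^2(X))$. Then $\ell(J_{a,b}(\psi T))=\ell(J_{a,b}(T\psi))$ for all
$\psi\in\mathcal C_b(X)$, and
\begin{equation}\label{eq:L1}
|\ell(J_{a,b}(T))|\le\|\ell\|\,\|T\|\int_X\dot a\dot b\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}, the bounded bilinear form
$\beta(\psi,\psi')=\ell(J_{a,b}(\psi T\psi'))$ on $\mathcal C_b(X)$ vanishes
when $\psi$ and $\psi'$ have disjoint supports. We may assume $0\le\psi\le1$.
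For $0\le j\le n$ put $\theta_j=\max(0,1-|n\psi-j|)$, and let $\theta_j=0$ for
other $j$. Then $\sum_j\theta_j=1$ and $\sum_j\frac jn\theta_j=\psi$, and
$\theta_i$ and $\theta_j$ have disjoint supports when $|i-j|\ge3$. Thus
\[
\beta(\psi,1)-\beta(1,\psi)=\sum_{|d|\le2}\frac dn
\sum_j\beta(\theta_{j+d},\theta_j).
\]
The inner sum is the $d$th Fourier coefficient of the function
$z\mapsto\beta(\sum_iz^i\theta_i,\sum_jz^{-j}\theta_j)$ on the circle, so its
modulus is at most $\|\beta\|$. Letting $n\to\infty$ proves the first claim.

For $\epsilon>0$, let $\psi=(\dot b+\epsilon)^{1/2}(\dot a+\epsilon)^{-1/2}$. By
the first claim, $\ell(J_{a,b}(T))=\ell(J_{\psi a,\psi^{-1}b}(T))$. Since
\[
\|\psi\dot a\|_2^2\le\int_X\dot a(\dot b+\epsilon)\,d\mu\quad\text{and}\quad
\|\psi^{-1}\dot b\|_2^2\le\int_X\dot b(\dot a+\epsilon)\,d\mu,
\]
we obtain \eqref{eq:L1} by letting $\epsilon\to0$.
\end{proof}

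Let $\mathcal C$ be the unital $C^*$-algebra of those $T\in B(L^2(X))$ for which
$g\mapsto\alpha_g(T)$ is norm continuous. It is $\alpha$-invariant and contains
$\mathcal C_c(X)$. Let
\[
\mathcal S=\{a\in\mathcal C_c(G):a\ge0,\ \|\dot a\|_2=1\},
\]
and let $\mathcal F$ be the filter on $\mathcal S$ generated by the sets
$\{a:\supp a\subset U\}$, where $U$ runs over the neighborhoods of $e$.

\begin{prop}\label{prop:limit}
If $\ell$ is $H$-continuous and localized on $H$, and $T\in\mathcal C$, then
$\ell(J_a(T))$ converges along $\mathcal F$. Moreover, for $h\in H$,
\begin{equation}\label{eq:equiv}
\lim_{\mathcal F}\ell\bigl(\lambda(h)J_a(T)\lambda(h)^*-J_a(\alpha_h(T))\bigr)=0.
\end{equation}
\end{prop}

\begin{proof}
Assume that $\|\ell\|\le1$ and $\|T\|\le1$, and let $\epsilon>0$. Choose a
neighborhood $U$ of $e$ such that $\|\alpha_g^{-1}(T)-T\|\le\epsilon$ for
$g\in U$, and such that $\ell(\lambda(h)^*\,\cdot\,)$ and
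$\ell(\,\cdot\,\lambda(h))$ are within $\epsilon$ of $\ell$ for
$h\in H\cap U^{-1}U$. Choose a nonnegative $c\in\mathcal C_c(G)$, supported in
$U$, with $\dot c\le1$ everywhere and $\dot c=1$ on a neighborhood $Y$ of $o$.
By \eqref{eq:L1}, the formula $L(\psi)=\ell(J_c(\psi T))$ for
$\psi\in\mathcal C_c(X)$ defines a bounded functional on $L^1(X)$.

Let $a\in\mathcal S$ be supported in $U_0=\{s\in U:so\in Y\}$, and put
$a'=\dot ac$. Then $a$ and $a'$ have the same coset integrals. The nonnegative
functions $d_h(s)=a(s)c(sh)$ vanish unless $h\in U^{-1}U$, and
\[
\int_Hd_h\,dh=a,\qquad\int_Hd_hh\,dh=a'.
\]
These integrals converge uniformly, with supports in a fixed compact set. For
nonnegative $b\in\mathcal C_c(G)$, Lemma \ref{lem:basic} therefore gives
\[
\ell(J_{a,b}(T))-\ell(J_{a',b}(T))=
\int_H\bigl[\ell-\ell(\lambda(h)^*\,\cdot\,)\bigr](J_{d_h,b}(T))\,dh.
\]
By \eqref{eq:L1}, the modulus of the right side is at most
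$\epsilon\int_H\int_X\dot d_h\dot b\,d\mu\,dh=\epsilon\int_X\dot a\dot b\,d\mu$.
The same estimate holds in the second variable. Since
$\ell(J_{a'}(T))=\ell(J_c(\dot aT\dot a))=L(\dot a^2)$ by Lemma
\ref{lem:local}, we conclude that
\begin{equation}\label{eq:L}
|\ell(J_a(T))-L(\dot a^2)|\le2\epsilon.
\end{equation}

Now take a neighborhood $U_1$ of $e$ with $U_1U_1\subset U_0$, and a probability
density $f\in\mathcal C_c(G)$ supported in $U_1$. Let $a\in\mathcal S$ be
supported in $U_1$ and let $g\in U_1$. Then \eqref{eq:L} applies to $ga$, and
$\|J_{ga}(T)-J_a(T)\|\le\epsilon$ by Lemma \ref{lem:basic}. Hence
$|\ell(J_a(T))-L((\pi(g)\dot a)^2)|\le3\epsilon$. Integrating against
$f(g)\,dg$ gives
\[
|\ell(J_a(T))-L(f*\dot a^2)|\le3\epsilon.
\]
The measure $\dot a^2\mu$ is the image of the probability measure
$\nu_a=q\dot aa\,ds$, which is supported in $\supp a$. So
$f*\dot a^2=(f*\nu_a)^\flat$ converges in norm to $f^\flat$ along $\mathcal F$.
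It follows that $\ell(J_a(T))$ is Cauchy along $\mathcal F$.

Finally, $\lambda(h)J_a(T)\lambda(h)^*=J_{hah^{-1}}(\alpha_h(T))$ by Lemma
\ref{lem:basic}, and $a\mapsto hah^{-1}$ preserves $\mathcal S$ and
$\mathcal F$. Thus \eqref{eq:equiv} follows from the first assertion, applied
to $\alpha_h(T)$.
\end{proof}

\section{From invariant projections to approximate indicators}\label{sec:main}

We begin by modifying a given projection so that Proposition \ref{prop:limit}
applies to it.

\begin{lem}\label{lem:regular}
If there is a bounded invariant projection of $VN(G)$ onto $VN_H(G)$, then there
is a bounded projection $P$ with the same range such that
$\supp P(x)\subset\supp x$ for all compactly supported $x$, and such that
$\langle P(\cdot),v\rangle$ is $H$-continuous and localized on $H$ for every
$v\in A(G)$.
\end{lem}

\begin{proof}
Let $P_0$ be the given projection. Put $e_j=\lambda_G(f_j)$, where the
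$f_j\in\mathcal C_c(H)$ are probability densities whose supports shrink to $e$.
In the universal representation of the $C^*$-algebra $VN(G)$, let $z$ be the
projection onto the closed span of the ranges of the operators $\lambda_G(f)$
with $f\in L^1(H)$. Then $e_j\to z$ strongly, $z$ commutes with $\lambda(H)$,
and $h\mapsto\lambda(h)z$ is strongly continuous.

For $v\in A(G)$, write $\langle P_0(x),v\rangle=\langle x\xi,\eta\rangle$ in
this representation. Then
$\langle P_0(e_j^*xe_j),v\rangle\to\langle xz\xi,z\eta\rangle$. Hence the
weak$^*$ limit $P(x)=\lim_jP_0(e_j^*xe_j)$ exists, and
$\langle P(\cdot),v\rangle$ is $H$-continuous. The map $P$ has range in
$VN_H(G)$. It fixes this algebra pointwise, because $e_j\to1$ strongly on
$L^2(G)$.

If $x$ has compact support, then $P_0(e_j^*xe_j)$ is supported in
$(\supp f_j)^{-1}(\supp x)(\supp f_j)$. So $P(x)$ is supported in
$H\cap\supp x$, which proves the remaining claims.
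\end{proof}

Let $\Theta$ be the set of $\theta\in\mathcal C_c(X)$ such that
$0\le\theta\le1$ and $\theta=1$ near $o$.

\begin{prop}\label{prop:state}
Suppose that $H_d$ is nonamenable and that there is a bounded invariant
projection of $VN(G)$ onto $VN_H(G)$. Then $\mathcal C$ has an $H$-invariant
state $\omega$ with $\omega(\theta)=1$ for all $\theta\in\Theta$.
\end{prop}

\begin{proof}
Take $P$ as in Lemma \ref{lem:regular} and an ultrafilter $\mathcal U$ refining
$\mathcal F$. We work in the $C^*$-algebra of bounded families
$(x_a)_{a\in\mathcal S}$ in $VN(G)$, modulo those with
$\lim_{\mathcal U}\|x_a\|=0$. For $h\in H$, let $\mathcal B_h$ consist of the
classes of families such that $\{a:\supp x_a\subset U\}\in\mathcal U$ for every
neighborhood $U$ of $h$. Then
$\mathcal B_h\mathcal B_k\subset\mathcal B_{hk}$ and
$\mathcal B_h^*=\mathcal B_{h^{-1}}$, so the closed span $\mathcal D$ of these
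spaces is a $C^*$-algebra. It contains the constant families
$u_h=(\lambda(h))_a$.

Define a bounded map on $\mathcal D$ by the weak$^*$ limit
$\Phi_0(x)=\lim_{\mathcal U}P(x_a)$. For $x\in\mathcal B_h$, the operator
$\Phi_0(x)$ is supported in $\{h\}$ and so is a multiple of $\lambda(h)$. Thus
$\Phi_0$ maps $\mathcal D$ into the $C^*$-algebra generated by $\lambda_G(H)$.
States in $A(G)$ with supports shrinking to $e$ converge pointwise to
$\chi_{\{e\}}$, so this function defines a state on that $C^*$-algebra. Its GNS
representation takes $\lambda_G(h)$ to $\lambda_{H_d}(h)$. Composing it with
$\Phi_0$, we obtain a map $\Phi:\mathcal D\to VN(H_d)$ to which Lemma
\ref{lem:rowcol} applies. Let $\mathcal N$, $\omega_1$ and $\omega_2$ be as in
that lemma.

The formula $J(T)=(J_a(T))_a$ defines a completely positive contraction
$J:\mathcal C\to\mathcal B_e$. We claim that
\begin{equation}\label{eq:kernel}
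J(1)-1\in\mathcal N\quad\text{and}\quad
u_hJ(T)u_h^*-J(\alpha_h(T))\in\mathcal N\qquad(h\in H,\ T\in\mathcal C).
\end{equation}
An element $x\in\mathcal D$ belongs to $\mathcal N$ provided that
$\lim_{\mathcal U}\ell(x_a)=0$ for all functionals
$\ell=\langle P(\lambda(k)\,\cdot\,\lambda(k')),v\rangle$ with $k,k'\in H$ and
$v\in A(G)$. The second claim thus follows from \eqref{eq:equiv}. For the first,
note that
\[
J_a(1)=\int_X\Lambda_a(x)^*\Lambda_a(x)\,d\mu(x)=\lambda(\nu)
\]
for a probability measure $\nu$ on $H$ supported in $(\supp a)^{-1}\supp a$.
Hence $J_a(1)\to1$ weak$^*$ in $VN_H(G)$, on which $P$ is the identity.

Given $h\in H$ and $T\in\mathcal C$ with $0\le T\le1$, put
\[
x=J(T)u_h\quad\text{and}\quad y=u_hJ\bigl(1-\alpha_h^{-1}(T)\bigr).
\]
The space $\mathcal N$ is invariant under multiplication by $u_h$, so
\eqref{eq:kernel} gives $u_h-x-y\in\mathcal N$. Also $xx^*\le J(T)$ and
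$y^*y\le J(1-\alpha_h^{-1}(T))$. Therefore $\omega_1\circ J$ and
$\omega_2\circ J$ satisfy the hypothesis of Lemma \ref{lem:fixed}. The set
$\Theta$ is $H$-invariant, and for $\theta\in\Theta$ we have $J_a(1-\theta)=0$
once $\supp a$ is small enough. The state provided by Lemma \ref{lem:fixed}
therefore vanishes at $1-\theta$.
\end{proof}

Restricting this state to the functions in $\mathcal C$ gives only evaluation at
$o$. To obtain a mean on all of $L^\infty(X)$, we take square roots.

\begin{prop}\label{prop:mean}
If $\mathcal C$ has an $H$-invariant state $\omega$ with $\omega(\theta)=1$ for
all $\theta\in\Theta$, then $L^\infty(X)$ has an $H$-invariant mean concentrated
at $o$.
\end{prop}

\begin{proof}
\emph{Step 1: an equivariant expectation.} For $T\in B(L^2(X))$ and
$f\in L^1(G)$, let $T_f$ be the weak$^*$ integral
$\int_Gf(s)\alpha_s^{-1}(T)\,ds$. Since
$\alpha_g^{-1}(T_f)=T_{f*\delta_g}$, we have $T_f\in\mathcal C$. Define
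$E(T)\in L^\infty(G)$ by $\int_GfE(T)=\omega(T_f)$. The invariance of $\omega$
makes $E(T)$ right $H$-invariant. Thus $E$ is a unital positive map
$B(L^2(X))\to L^\infty(X)$, and $E(\alpha_g(T))=E(T)(g^{-1}\,\cdot\,)$ for all
$g\in G$.

Let $\psi\in\mathcal C_b(X)$, $f\in\mathcal C_c(G)$ and $\theta\in\Theta$. Then
\[
\bigl\|\theta\bigl((\psi T)_f-T_{\psi f}\bigr)\bigr\|\le\|f\|_1\|T\|
\sup\{|\psi(sx)-\psi(so)|:s\in\supp f,\ x\in\supp\theta\},
\]
which tends to zero as $\supp\theta$ shrinks to $o$. The Cauchy--Schwarz
inequality gives $\omega(\theta\,\cdot\,)=\omega$, so $E(\psi T)=\psi E(T)$.
Taking adjoints, we also have $E(T\psi)=\psi E(T)$.

\emph{Step 2: almost equivariant kernels.} We construct a net $(R_i)_i$ in
$\mathcal C_c(X\times X)$ such that, for all $g\in G$ and all nonnegative
$\theta\in\mathcal C_c(X)$,
\begin{gather}
\int_X\theta(x)\|R_i(x,\cdot)\|_2^2\,d\mu(x)\to\int_X\theta\,d\mu,\label{eq:a}\\
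\iint|\theta(x)-\theta(y)|^2|R_i(x,y)|^2\,d\mu(x)\,d\mu(y)\to0,\label{eq:b}\\
\int_X\theta(x)^2\|\pi(g)R_i(x,\cdot)-R_i(gx,\cdot)\|_2^2\,d\mu(x)\to0.
\label{eq:c}
\end{gather}
It suffices to treat finitely many $\theta$ and $g$ at a time, and then, by
density, to find the kernels in $L^2(X\times X)$.

Write $\theta_g=\pi(g)\theta$. Choose a nonnegative $\psi_0\in\mathcal C_c(X)$
equal to one on the supports of the finitely many functions $\theta$ and
$\theta_g$, and put $\omega_0(T)=\int_X\psi_0E(T)\,d\mu$. By Step 1,
\[
\omega_0(\theta)=\int_X\theta\,d\mu,\qquad\omega_0(w^*Tw)=\omega_0(T),\qquad
\omega_0(\theta\alpha_g^{-1}(T)\theta)=\omega_0(\theta_gT\theta_g)
\]
for all $T$ and all unitaries $w\in\mathcal C_b(X)$. Approximate $\omega_0$
weak$^*$ by normal positive functionals of the same norm and pass to convex
combinations. This gives positive operators $S_j$ of constant finite trace such
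that $\Tr(\theta S_j)\to\int_X\theta\,d\mu$ and
\[
\|wS_jw^*-S_j\|_1\to0,\qquad
\|\alpha_g(\theta S_j\theta)-\theta_gS_j\theta_g\|_1\to0.
\]
Let $R_j=S_j^{1/2}$, which we identify with its kernel. Then \eqref{eq:a} holds.
By \eqref{eq:PS}, $\|\psi R_j-R_j\psi\|_2\to0$ when $\psi\in\mathcal C_b(X)$ is
unitary, and hence for every $\psi\in\mathcal C_b(X)$. This gives \eqref{eq:b}.

For $\psi\ge0$ it follows that
$\|(\psi^{1/2}R_j\psi^{1/2})^2-\psi S_j\psi\|_1\to0$, and so
$\|(\psi S_j\psi)^{1/2}-\psi R_j\|_2\to0$ by \eqref{eq:PS}. Using this for
$\theta$ and $\theta_g$, and applying \eqref{eq:PS} once more, we get
\[
\|\alpha_g(\theta R_j)-\theta_gR_j\|_2\to0.
\]
The row at $x$ of the kernel of $\alpha_g(\theta R_j)$ is
$\theta_g(x)\pi(g)R_j(g^{-1}x,\cdot)$. A change of variable now gives
\eqref{eq:c}.

\emph{Step 3: the mean.} Put $\eta_i(s)=\pi(s)^*R_i(so,\cdot)\in L^2(X)$. Along
an ultrafilter refining the order filter, define
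\[
m_f(F)=\lim_i\int_Gf(s)\langle F\eta_i(s),\eta_i(s)\rangle\,ds
\qquad(f\in\mathcal C_c(G),\ F\in L^\infty(X)).
\]
By \eqref{eq:a}, $|m_f(F)|\le\|f\|_1\|F\|_\infty$ and $m_f(1)=\int_Gf$. By
\eqref{eq:c}, $\int_G|f(s)|\,\|\eta_i(gs)-\eta_i(s)\|_2^2\,ds\to0$, so
$m_{\delta_g*f}=m_f$. A left invariant bounded functional on $L^1(G)$ is a
multiple of the integral. Hence $m_f=(\int_Gf)\,m$ for a single mean $m$. Since
$\eta_i(sh)=\pi(h)^*\eta_i(s)$, we have
$m_{f*\delta_h}(F)=m_f(\alpha_h(F))$ for $h\in H$, and $m$ is $H$-invariant.

Let $V$ be an open neighborhood of $o$, and choose an open neighborhood $U$ of
$e$ with $U^{-1}Uo\subset V$. Take a probability density $f\in\mathcal C_c(G)$
supported in $U$, and a nonnegative $\theta\in\mathcal C_c(X)$ that is supported
in $Uo$ and equals one on $(\supp f)o$. If $s\in\supp f$ and $y\notin sV$, then
$\theta(so)-\theta(y)=1$. Thus
\[
m(\chi_{X\setminus V})\le\|f^\flat\|_\infty
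\lim_i\iint|\theta(x)-\theta(y)|^2|R_i(x,y)|^2\,d\mu(x)\,d\mu(y)=0
\]
by \eqref{eq:b}.
\end{proof}

The last step combines the usual passage from invariant means to Reiter's
condition with the argument of \cite[Theorem 2.4]{ARS}.

\begin{prop}\label{prop:indicator}
Suppose that $L^\infty(X)$ has an $H$-invariant mean concentrated at $o$. Then
there are probability densities $p_i\in L^1(X)$, with supports shrinking to $o$,
such that $\|\delta_h*p_i-p_i\|_1\to0$ uniformly on compact subsets of $H$. The
functions $u_i=\langle\pi(\cdot)p_i^{1/2},p_i^{1/2}\rangle$ form a bounded
approximate indicator for $H$.
\end{prop}

\begin{proof}
Let $m$ be the mean. For $F\in L^\infty(X)$ and $\nu\in L^1(H)$, define
$F\cdot\nu\in L^\infty(X)$ by
$\langle F\cdot\nu,p\rangle=\langle F,\nu*p\rangle$. The bounded functional
$\nu\mapsto m(F\cdot\nu)$ is invariant under $\nu\mapsto\nu*\delta_h$, so it
takes the same value at all probability densities.

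Fix a probability density $\nu_0\in\mathcal C_c(H)$, a compact set $C\subset H$,
a neighborhood $V$ of $o$, and $\epsilon>0$. Since $H$ fixes $o$, there is a
neighborhood $V'$ of $o$ with $(\supp\nu_0)V'\subset V$. Let
$\nu_1,\dots,\nu_n$ be an $\epsilon$-net in the compact set
$\{\delta_h*\nu_0:h\in C\}$. If $p'$ tends weak$^*$ to $m$ through probability
densities vanishing off $V'$, then $(\nu_j-\nu_0)*p'\to0$ weakly for each $j$.
A convex combination therefore satisfies $\|(\nu_j-\nu_0)*p'\|_1<\epsilon$ for
all $j$. The density $p=\nu_0*p'$ vanishes off $V$, and
$\|\delta_h*p-p\|_1<2\epsilon$ for $h\in C$. This proves the first assertion.

The $u_i$ are positive definite with $u_i(e)=1$. They tend to one uniformly on
compact subsets of $H$, since
$\|\pi(h)p_i^{1/2}-p_i^{1/2}\|_2^2\le\|\delta_h*p_i-p_i\|_1$. By
\cite[Theorem B2]{GL}, a net of norm one functions in $B(H)$ with this
convergence satisfies $\|uu_i|_H-u\|_{A(H)}\to0$ for all $u\in A(H)$. If
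$C\subset G\setminus H$ is compact, then $CV\cap V=\emptyset$ for all small
neighborhoods $V$ of $o$, so $u_i$ eventually vanishes on $C$. By spectral
synthesis, $\|uu_i\|_{A(G)}\to0$ for all $u\in I(H)$.
\end{proof}

These three propositions give our main result.

\begin{thm}\label{thm:main}
Let $G$ be a locally compact group and $H$ a closed subgroup. The following are
equivalent:
\begin{enumerate}
\item There is a bounded invariant projection $VN(G)\to VN_H(G)$.
\item There is a completely positive invariant projection $VN(G)\to VN_H(G)$.
\item $H$ has a bounded approximate indicator.
\item $H$ has a bounded approximate indicator consisting of functions
$\langle\pi(\cdot)\eta,\eta\rangle$, with $\eta$ a unit vector in $L^2(G/H)$.
\item $L^\infty(G/H)$ has an $H$-invariant mean concentrated at the base point.
\end{enumerate}
When these conditions hold, $\chi_H$ is $B(G)$-approximable, and hence
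$M_{cb}A(G)$-approximable.
\end{thm}

\begin{proof}
(1) implies (5): The means concentrated at $o$ form a nonempty, weak$^*$
compact, convex, $H$-invariant set. If $H_d$ is amenable, this set contains a
fixed point. Otherwise, Propositions \ref{prop:state} and \ref{prop:mean} apply.

(5) implies (4): This is Proposition \ref{prop:indicator}.

By \cite[Proposition 5.1]{Tanko}, a bounded approximate indicator yields a
completely bounded invariant projection, which is completely positive when the
indicator is positive definite. So (3) implies (1) and (4) implies (2). Clearly
(4) implies (3) and (2) implies (1). Finally, the net in (4) is bounded in
$B(G)$ and converges pointwise to $\chi_H$.
\end{proof}

Recall that $G$ is \emph{QSIN} if $L^1(G)$ has a bounded approximate identity
$(f_i)_i$ with $\|\delta_s*f_i-f_i*\delta_s\|_1\to0$ for all $s\in G$. The
algebra $A(G)$ is \emph{operator biflat} exactly when the diagonal $G_\Delta$ of
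$G\times G$ admits a completely bounded invariant projection
\cite[Section 2]{Tanko}.

\begin{cor}\label{cor:biflat}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $A(G)$ is operator biflat.
\item There is a bounded invariant projection
$VN(G\times G)\to VN_{G_\Delta}(G\times G)$.
\item $G$ is QSIN.
\item $G$ has a continuous injective homomorphism into a QSIN group.
\end{enumerate}
\end{cor}

\begin{proof}
It is clear that (1) implies (2) and that (3) implies (4). That (4) implies (1)
is \cite[Theorem 2.4]{ARS}. Assume (2). The map $(s,t)\mapsto st^{-1}$
identifies $(G\times G)/G_\Delta$ with $G$. Under this identification the base
point is $e$, the measure class is that of Haar measure, and $G_\Delta$ acts by
conjugation. By Theorem \ref{thm:main} and Proposition \ref{prop:indicator},
there are probability densities $f_i$ on $G$, with supports shrinking to $e$,
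such that $\|\delta_s*f_i*\delta_{s^{-1}}-f_i\|_1\to0$ for all $s$. Thus (3)
holds.
\end{proof}

The equivalence of (3) and (4) also settles, in the negative, the expectation
expressed after \cite[Theorem 2.4]{ARS} that these conditions differ.

\section{An approximable subgroup with no approximate indicator}
\label{sec:example}

We show that the last assertion of Theorem \ref{thm:main} has no converse. The
construction uses the action of a free product on edge-colored rays, an idea
that goes back to van Douwen \cite{vD}.

Let $\Gamma=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=e\rangle$, a nonamenable
group. Let $\Omega$ be the Cantor set of sequences $w=(w_j)_{j\ge1}$ in
$\{1,2,3\}$ with $w_j\ne w_{j+1}$ for all $j$. For a finite word $w$ of the same
kind, $[w]$ denotes the cylinder of sequences beginning with $w$. Let $\Gamma$
act on $Y=\Omega\times\{0,1,2,\dots\}$ as follows: $s_i$ interchanges $(w,j-1)$
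and $(w,j)$ whenever $w_j=i$, and fixes all other points. Then $\Gamma$ acts on
the countable discrete group $V=\mathcal C_c(Y,\mathbb Z/2)$ and on its compact
dual $K=\widehat V$.

\begin{thm}
Let $G=K\rtimes\Gamma$ and $H=\Gamma$. Then $\chi_H$ is $B(G)$-approximable, but
$H$ satisfies none of the conditions of Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
Let $v\in V$ be the indicator of $\Omega\times\{0\}$. If
$\gamma=s_{i_n}\cdots s_{i_1}$ is reduced, then $\gamma v$ vanishes above level
$n$, and at level $n$ it is the indicator of $[i_1\dots i_n]$. By considering
the longest words in a relation, we see that the translates $\gamma v$ are
linearly independent over $\mathbb Z/2$. Let
$V_0\cong\bigoplus_\Gamma\mathbb Z/2$ be their span. Restriction
$K\to K_0=\widehat{V_0}$ is equivariant and preserves Haar measure.

Suppose that the conditions of Theorem \ref{thm:main} hold. As $G/H$ is the
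$\Gamma$-space $K$, Proposition \ref{prop:indicator} gives almost invariant
probability densities on $K$ with supports shrinking to the identity. The square
roots of their images on $K_0$ are almost invariant unit vectors in $L^2(K_0)$,
and they are asymptotically orthogonal to the constants. So
$\ell^2(V_0\setminus\{0\})$ has almost invariant vectors. But $\Gamma$ acts on
$V_0\setminus\{0\}$ with finite stabilizers, so this representation is contained
in a multiple of the regular one. This contradicts the nonamenability of
$\Gamma$.

To prove approximability, let $\sigma$ be the continuous representation of $G$
on $\ell^2(V)$ given by $\sigma(k)\delta_u=k(u)\delta_u$ and
$\sigma(\gamma)\delta_u=\delta_{\gamma u}$. Fix a nontrivial $k\in K$. There are
a level $n$ and a finite word $w$ such that $k$ takes the value $-1$ at the
indicator of $[w]\times\{n\}$. By splitting the cylinder, we may arrange that
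$w$ has any sufficiently large length $L>n$. For $0\le j\le L$, let $v_j$ be the
indicator of $[w]\times\{j\}$ and set
\[
t_j=\frac\pi4\min\Bigl(1,\frac{L-j}{L-n}\Bigr).
\]
The $v_j$ are independent. In the $\ell^2$ space of their span, form the unit
vector
\[
\xi_L=\bigotimes_{j=0}^L\bigl(\cos t_j\,\delta_0+\sin t_j\,\delta_{v_j}\bigr).
\]
Since $k(v_n)=-1$ and $t_n=\pi/4$,
\[
\langle\sigma(k)\xi_L,\xi_L\rangle
=\prod_{j=0}^L\bigl(\cos^2t_j+k(v_j)\sin^2t_j\bigr)=0.
\]
Let $\tau_i$ be the permutation of $\{0,\dots,L\}$ that interchanges $j-1$ and
$j$ whenever $1\le j\le L$ and $w_j=i$. Then $s_iv_j=v_{\tau_i(j)}$ for $j<L$.
Because $t_L=0$, the vector $\xi_L$ is supported on the span of
$v_0,\dots,v_{L-1}$, and so
\[
\langle\sigma(s_i)\xi_L,\xi_L\rangle=\prod_{j=0}^L\cos(t_j-t_{\tau_i(j)})
\ge\Bigl(\cos\frac{\pi}{4(L-n)}\Bigr)^{L+1}\longrightarrow1
\]
as $L\to\infty$.

Let $u_k$ be a weak$^*$ cluster point in $B(G_d)$ of the functions
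$\langle\sigma(\cdot)\xi_L,\xi_L\rangle$. It is positive definite and
$B(G)$-approximable, with $u_k(e)=u_k(s_i)=1$ and $u_k(k)=0$. Consequently $u_k$
is constant on the cosets of $H$, equal to one on $H$ and to zero on $kH$. We
finish as in \cite[Proposition 4.4]{Tanko}. The weak$^*$ closure of $B(G)$ is an
algebra, and the products $\prod_{k\in F}u_k$ over finite sets
$F\subset K\setminus\{1\}$ have norm one and converge pointwise to $\chi_H$.
Hence $\chi_H$ is $B(G)$-approximable.
\end{proof}

\end{document}
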